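\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\av}{av}

\title{The Sharp Lang--Trotter Bound for Non-Geometric Inductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

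\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be a non-geometric $p$-adic representation of $G_\Q$ induced from a character of a quadratic field $K$. For imaginary $K$ and odd $p$, Yuan showed that a fixed integer $r\ne0$ is the Frobenius trace at $O(X^\varepsilon)$ primes up to $X$, and conjectured finiteness. Using the $p$-adic Schanuel conjecture, whose proof OpenAI announced in December 2026, we show that at most two primes in total have a nonzero rational trace. The bound is attained for every imaginary $K$, every $p$ and every $r$. For a character with non-rational weights of any number field with $r_2$ complex places, we show that the nonzero traces are algebraically independent once at most $r_2+1$ primes are removed. This number is also optimal. Without Schanuel's conjecture we settle rational non-integral weights for every number field. For imaginary quadratic fields we also prove, without it, a bound $O((\log X)^2)$ uniform in $r$, and Yuan's conjecture for all but countably many characters.
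\end{abstract}

\textbf{2020 Mathematics Subject Classification.} Primary 11F80; Secondary 11J85, 11R37, 11R44.

\textbf{Keywords:} Lang--Trotter conjecture; Frobenius traces; induced $p$-adic representations; Schanuel's conjecture; sums of radicals.

\section{Introduction}

Let $p$ be any prime and let
\[
\rho:G_\Q\longrightarrow \mathrm{GL}_n(\Qb_p)
\]
be continuous. Following Fontaine and Mazur \cite{FM}, we call $\rho$ geometric when it is finitely ramified and de Rham at $p$. A prime $\ell$ at which $\rho$ is unramified will be called \emph{good}. Put
\[
t_\ell=\tr\rho(\Frob_\ell),\qquad
\pi_{\rho,r}(X)=\#\{\ell\le X:\ \ell\text{ good},\ t_\ell=r\}.
\]
For the Tate module of an elliptic curve and an integer $r\neq0$, Lang and Trotter \cite{LT} predict that $\pi_{\rho,r}(X)$ has order $\sqrt X/\log X$ unless there is a congruence obstruction.

Non-geometric representations behave differently. Pande \cite{Pande} gave infinitely ramified examples. Yuan \cite{Yuan} studied $\rho=\Ind_{G_K}^{G_\Q}\chi$ for $K$ imaginary quadratic, $p$ odd, and $\chi$ a character with weights $a,b$. For fixed $r\in\Z\setminus\{0\}$, the main theorem of \cite{Yuan} gives
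\[
\pi_{\rho,r}(X)\ll_{\rho,r,\varepsilon}X^\varepsilon\quad\text{if }(a,b)\notin\Q^2,
\qquad
\pi_{\rho,r}(X)=O_{\rho,r}(1)\quad\text{if }(a,b)\in\Q^2\setminus\Z^2 .
\]
The first bound comes from the counting theorem of Binyamini and Kato \cite{BK}. The closing remark of \cite{Yuan} conjectures finiteness in that case too.

We determine the optimal bound by a transcendence argument. The use of transcendence for abelian representations goes back to Serre \cite[Chapter III]{Serre68}, Waldschmidt \cite{Wal} and Henniart \cite{Hen}, who deduced local algebraicity from the rationality of almost all Frobenius polynomials. Here we have only a few traces to work with, and we use the $p$-adic Schanuel conjecture (see \cite[Conjecture 3.10]{EV}):

\begin{quote}
\textbf{(S)} If $x_1,\dots,x_m\in\mathbb C_p$ are linearly independent over $\Q$ and $|x_i|<p^{-1/(p-1)}$, then $\td\Q(x_1,\dots,x_m,\exp x_1,\dots,\exp x_m)\ge m$.
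\end{quote}

OpenAI announced a proof of (S) in a preprint of December 2026 \cite{OAI}. We cite it through the report in \cite[Section 1]{VP} and have not checked the proof. For this reason every assertion that depends on (S) is marked ``using (S)''. The other assertions are independent of it.

\begin{theorem}\label{thm:main}
Let $K$ be a quadratic field, $p$ a prime, and $\chi:G_K\to\Zb_p^\times$ a continuous character with weights $a,b$. Put $\rho=\Ind_{G_K}^{G_\Q}\chi$.
\begin{enumerate}[(i)]
\item \textup{(Using (S).)} If $(a,b)\notin\Q^2$, then $t_\ell\in\Qb^\times$ for at most two good primes, and for none if $a$ and $b$ are algebraic.
\item If $(a,b)\in\Q^2\setminus\Z^2$, then $t_\ell\in\Q^\times$ is possible only for $\ell=2$ and $\ell=3$.
\item For every imaginary $K$, every $p$ and every $r\in\Z\setminus\{0\}$, there is a character $\chi$ with $(a,b)\notin\Q^2$ such that $t_\ell=r$ at two good primes.
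\end{enumerate}
\end{theorem}

Parts (i) and (ii) together give, for every non-geometric quadratic induction,
\[
\sum_{r\in\Q^\times}\pi_{\rho,r}(X)\le2 .
\]
By (iii), the constant cannot be lowered even for a single $r$.

\begin{remark}[The case $r=0$]
As noted in \cite{Yuan}, the value $0$ must be excluded, because it is the trace at every good inert prime.
\end{remark}

The restriction to quadratic fields can be removed.

\begin{theorem}\label{thm:general}
Let $K$ be a number field with $r_2$ complex places, $\chi:G_K\to\Zb_p^\times$ a continuous character with weights $\mathbf a=(a_\tau)$, and $\sigma$ a continuous representation of $G_K$ over $\Qb_p$ with finite image. Put
\[
\rho=\Ind_{G_K}^{G_\Q}(\chi\otimes\sigma),\qquad n=\dim\rho,\qquad
\delta=\min\{r_2+1,\ \td\Q(\mathbf a)\}.
\]
\begin{enumerate}[(i)]
\item \textup{(Using (S).)} Suppose that some weight is not rational. After at most $\delta$ good primes are removed, the nonzero traces $t_\ell$ form an algebraically independent family. In particular, $t_\ell\in\Qb^\times$ for at most $\delta$ good primes, and $\pi_{\rho,r}(X)\le\delta+1$ for all $r\in\Qb_p^\times$.
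\item Suppose that the weights are rational and not all integers. Let $\ell$ be good with $t_\ell\ne0$. If $\ell>n^2+1$, or if $n=2$ and $\ell>3$, then $\Q(t_\ell)$ is a number field in which $\ell$ ramifies. If $\ell>(2n-1)^2+1$, then no other good prime has trace $t_\ell$.
\item For every $K$ and $p$ there is a character $\chi$, with weights not all rational, such that $\Ind_{G_K}^{G_\Q}\chi$ has $t_\ell\in\Z\setminus\{0\}$ at $r_2+1$ good primes.
\end{enumerate}
\end{theorem}

This gives a bound that depends only on the dimension.

\begin{corollary}[Using (S)]\label{cor:abelian}
Let $\rho:G_\Q\to\mathrm{GL}_n(\Qb_p)$ be continuous and irreducible, with abelian image on some open subgroup. If $\rho$ is not geometric, then $\pi_{\rho,r}(X)\le2n^2$ for all $r\in\Qb_p^\times$ and all $X$.
\end{corollary}

Without (S) we do not obtain finiteness for every character with non-rational weights. We do obtain the following.

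\begin{theorem}\label{thm:free}
Let $K$ be imaginary quadratic, $p$ a prime, and $\rho=\Ind_{G_K}^{G_\Q}\chi$.
\begin{enumerate}[(i)]
\item If $(a,b)\notin\Z^2$, then $\pi_{\rho,r}(X)\ll_\rho(\log X)^2$, uniformly for $r\in\Qb_p^\times$ and $X\ge2$.
\item For all but countably many $\chi$, at most one good prime has $t_\ell\in\Qb^\times$.
\end{enumerate}
\end{theorem}

For non-rational weights, (S) bounds the transcendence degree of the Frobenius values of $\chi$ from below. This step is a variant of the Schanuel inequality for raising to powers, due to Zilber \cite{Zil}; see also \cite{BKW}. The main work is to control the products of Frobenius values that happen to be algebraic, with no loss in the constant. We do this by degenerating the weight vector to a point at infinity and differentiating the trace relations. For rational weights we keep the idea of \cite{Yuan} that fractional valuations force ramification at $\ell$, and combine it with a Gauss sum estimate.

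Sections \ref{sec:local} and \ref{sec:param} express the traces in terms of the weights. Sections \ref{sec:rigid}--\ref{sec:rat} prove the upper bounds, and Section \ref{sec:sharp} constructs the extremal characters. Section \ref{sec:count} proves Theorem \ref{thm:free} and closes with some remarks.

\section{Local weights}\label{sec:local}

We regard $\Qb$ as a subfield of $\Qb_p$ and normalize $|p|=1/p$. Transcendence degrees are taken over $\Q$. The logarithm $\log:\Zb_p^\times\to\Qb_p$ is onto, already on principal units, and its kernel is the group of roots of unity. A continuous character of $G_K$ takes its values in a finite extension $E$ of $\Q_p$.

Let $\Sigma$ be the set of embeddings $K\to\Qb$. Let $\varphi:G_K\to E$ be a continuous additive homomorphism. We view it on id\`ele classes, with uniformizers corresponding to arithmetic Frobenius elements. As $E$ is torsion-free, $\varphi$ kills the archimedean components and the local units away from $p$. On $(\cO_K\otimes\Z_p)^\times$ it has the form
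\[
u\longmapsto-\sum_{\tau\in\Sigma}a_\tau\log\tau(u)
\]
for unique $a_\tau\in\Qb_p$, which we call the weights of $\varphi$. The \emph{weights of $\chi$} are those of $\log\chi$. For quadratic $K$ they are the numbers $a,b$ of \cite{Yuan}. Since $\varphi$ kills principal id\`eles, every $\alpha\in K^\times$ prime to $p$ satisfies
\begin{equation}\label{eq:rec}
\sum_{\fl\nmid p}\operatorname{ord}_\fl(\alpha)\,\varphi(\Frob_\fl)=\sum_\tau a_\tau\log\tau(\alpha).
\end{equation}
By \eqref{eq:rec}, finiteness of the class group and Chebotarev's theorem, the weights vanish only when $\varphi=0$.

A character $\chi$ is finitely ramified, and it is de Rham above $p$ exactly when its weights are integers; see \cite[Chapter III]{Serre68} and \cite[Section 2]{Yuan}. The de Rham property can be tested on an open subgroup. Hence
\begin{equation}\label{eq:geom}
\Ind_{G_K}^{G_\Q}(\chi\otimes\sigma)\text{ is geometric}\iff \mathbf a\in\Z^\Sigma .
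\end{equation}

The next lemma will be used to construct examples.

\begin{lemma}\label{lem:realize}
Let $\varphi$ be as above. For finitely many primes $\fl\nmid p$, let $U_\fl\in\Zb_p^\times$ satisfy $\log U_\fl=\varphi(\Frob_\fl)$. Then there is a continuous character $\chi$, unramified at these primes, with $\log\chi=\varphi$ and $\chi(\Frob_\fl)=U_\fl$.
\end{lemma}

\begin{proof}
The image of $\varphi$ is a free $\Z_p$-module of finite rank. Lift a basis through the logarithm to principal units. This gives a character $\chi_0$, unramified outside $p$, with $\log\chi_0=\varphi$. The quotients $U_\fl/\chi_0(\Frob_\fl)$ are roots of unity. By the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}, local characters of finite order at finitely many places are the components of a global character of finite order. Twist $\chi_0$ by one that is unramified at the given primes and takes these roots of unity as its Frobenius values.
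\end{proof}

\section{Parametrization of degree-one Frobenius primes}\label{sec:param}

In Sections \ref{sec:param}--\ref{sec:rat}, $\rho$ is as in Theorem \ref{thm:general} and $\mathbf a\ne0$. Then $\rho$ is ramified at $p$. A good prime $\ell$ is unramified in $K$, and $\chi\otimes\sigma$ is unramified above it.

Let $P_\ell$ be the set of degree-one primes of $K$ above a good prime $\ell$. For $\fl\in P_\ell$, fix a Frobenius element in $G_K$ and put
\[
U_\fl=\chi(\Frob_\fl),\qquad s_\fl=\tr\sigma(\Frob_\fl)\in\Qb .
\]
The formula for an induced character reads
\begin{equation}\label{eq:trace}
t_\ell=\sum_{\fl\in P_\ell}s_\fl U_\fl .
\end{equation}
Let $h$ be the class number of $K$ multiplied by $\#(\cO_K/p^2)^\times$. We can write $\fl^h=(\alpha_\fl)$ with $\alpha_\fl\equiv1\pmod{p^2}$. By \eqref{eq:rec},
\begin{equation}\label{eq:logU}
\log U_\fl=\sum_\tau a_\tau\lambda_{\fl,\tau},\qquad
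\lambda_{\fl,\tau}=h^{-1}\log\tau(\alpha_\fl).
\end{equation}

Let $\mathcal L=\log(\Qb\cap\Zb_p^\times)$, which is a $\Q$-vector space. Let $\cV_\ell$ be the set of valuations $v:\Qb^\times\to\Q$ extending $\operatorname{ord}_\ell$. Each such $v$ kills the roots of unity, so it defines a linear form
\[
\tilde v:\mathcal L\to\Q,\qquad \tilde v(\log\beta)=v(\beta).
\]

\begin{lemma}\label{lem:val}
Let $\fl\in P_\ell$. For $v\in\cV_\ell$ there is a unique $\tau(v,\fl)\in\Sigma$ with $v\circ\tau(v,\fl)=\operatorname{ord}_\fl$, and every element of $\Sigma$ arises from some $v$ in this way. We have $\tilde v(\lambda_{\fl,\tau})=1$ if $\tau=\tau(v,\fl)$, and $\tilde v(\lambda_{\fl,\tau})=0$ otherwise. If $v$ lies above a prime other than $\ell$, then $\tilde v(\lambda_{\fl,\tau})=0$ for all $\tau$.
\end{lemma}

\begin{proof}
The number of embeddings along which $v$ induces $\fl$ is $[K_\fl:\Q_\ell]=1$. Given $\tau$, we obtain a suitable $v$ by extending $\operatorname{ord}_\fl\circ\tau^{-1}$ from $\tau(K)$ to $\Qb$. The rest follows from $(\alpha_\fl)=\fl^h$.
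\end{proof}

\section{Relations among Frobenius values and rigidity}\label{sec:rigid}

Fix a finite set $S$ of good primes with $t_\ell\neq0$. Put $P=\bigcup_{\ell\in S}P_\ell$ and $\cV=\bigcup_{\ell\in S}\cV_\ell$. Write $\mathbf U=(U_\fl)_{\fl\in P}$ and $\mathbf t=(t_\ell)_{\ell\in S}$. Choose a basis $m_1,\dots,m_q$ of the lattice
\[
\Bigl\{m\in\Z^P:\ \prod_{\fl}U_\fl^{m_\fl}\in\Qb\Bigr\},
\qquad\text{and put}\qquad \beta_j=\prod_\fl U_\fl^{m_{j,\fl}}.
\]
For a vector $\mathbf w=(w_\tau)_{\tau\in\Sigma}$, define a matrix with rows indexed by $\cV$ and columns indexed by $P$:
\[
M(\mathbf w)_{v,\fl}=\sum_\tau w_\tau\tilde v(\lambda_{\fl,\tau}).
\]
By Lemma \ref{lem:val}, this entry is $w_{\tau(v,\fl)}$ when $v$ and $\fl$ lie above the same prime, and is zero otherwise.

We first find, for each $\ell$, a linear relation among the $U_\fl$ that $M(\mathbf w)$ detects. This is where the hypothesis $t_\ell\ne0$ enters.

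\begin{lemma}\label{lem:detect}
Let $0\ne\mathbf w\in\Qb^\Sigma$ and $\ell\in S$. There are $c_\fl\in\Qb$, for $\fl\in P_\ell$, and $v\in\cV_\ell$ such that
\[
\sum_{\fl\in P_\ell}c_\fl U_\fl\in\{0,t_\ell\},\qquad
\sum_{\fl\in P_\ell}w_{\tau(v,\fl)}c_\fl U_\fl\ne0 .
\]
\end{lemma}

\begin{proof}
Work in the algebra $\Qb^{P_\ell}$ with coordinatewise multiplication. Put $y_v=(w_{\tau(v,\fl)})_\fl$ and $\psi(x)=\sum_\fl x_\fl s_\fl U_\fl$. By Lemma \ref{lem:val}, no coordinate vanishes on all the $y_v$. Hence some linear combination $y$ of the $y_v$ is invertible. Its minimal polynomial has nonzero constant term, so $1$ is a linear combination of $y,y^2,\dots$.

Since $\psi(1)=t_\ell\ne0$, there is a least $i\ge1$ with $\psi(y^i)\ne0$. Then $\psi(y^{i-1})\in\{0,t_\ell\}$, and $\psi(y_vy^{i-1})\ne0$ for some $v$. Take $c_\fl=s_\fl(y^{i-1})_\fl$.
\end{proof}

\begin{proposition}\label{prop:upper}
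Suppose that, for some $0\ne\mathbf w\in\Qb^\Sigma$, the vectors $M(\mathbf w)m_1,\dots,M(\mathbf w)m_q$ have rank at most $e$. Then
\[
\td\Q(\mathbf U)\le\td\Q(\mathbf t)+\#P-q+e-\#S .
\]
\end{proposition}

\begin{proof}
Let $\kappa$ be the algebraic closure of $\Q(\mathbf t)$ in $\Qb_p$, and put $\mathcal F=\kappa(\mathbf U)$. By \eqref{eq:trace}, $\mathcal F$ is algebraic over $\Q(\mathbf U)$. So the space of K\"ahler differentials $\Omega_{\mathcal F/\kappa}$ has dimension $\td\Q(\mathbf U)-\td\Q(\mathbf t)$. Consider the surjection
\[
\mathcal F^P\longrightarrow\Omega_{\mathcal F/\kappa},\qquad
x\longmapsto\sum_\fl x_\fl\,\frac{\mathrm dU_\fl}{U_\fl}.
\]
Its kernel contains the $q$-dimensional space $\mathcal N$ spanned by the $m_j$.

For $\ell\in S$, let $\gamma_\ell$ be the vector with coordinates $c_\fl U_\fl$ on $P_\ell$, as in Lemma \ref{lem:detect}, and zero elsewhere. It lies in the kernel, because $\sum c_\fl U_\fl\in\kappa$. The vector $M(\mathbf w)\gamma_\ell$ is nonzero and supported on $\cV_\ell$. Therefore the $\gamma_\ell$ span a space $\mathcal W$ of dimension $\#S$ on which $M(\mathbf w)$ is injective. As $M(\mathbf w)$ has rank at most $e$ on $\mathcal N$, we get $\dim(\mathcal W\cap\mathcal N)\le e$. The kernel thus has dimension at least $\#S+q-e$, and the inequality follows.
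\end{proof}

\section{Non-rational weights}\label{sec:nonrat}

Throughout this section we use (S), assume $\mathbf a\notin\Q^\Sigma$, and keep the notation of Section \ref{sec:rigid}. Every element of $\Zb_p^\times$ has a positive power close to $1$. So (S) gives
\begin{equation}\label{eq:S}
\td\Q(z_1,\dots,z_m,\log z_1,\dots,\log z_m)\ge m
\end{equation}
for multiplicatively independent $z_1,\dots,z_m\in\Zb_p^\times$. In particular, $\Q$-linearly independent elements of $\mathcal L$ are algebraically independent.

Let $\Lambda_0\subset\mathcal L$ be the $\Q$-span of the numbers $\log\tau(\epsilon)$, for $\epsilon\in\cO_K^\times$ and $\tau\in\Sigma$. Put $k=\Q(\Lambda_0,\mathbf a)$. The first lemma is the familiar deduction of Leopoldt's conjecture from (S).

\begin{lemma}\label{lem:leopoldt}
We have $\td k\le\dim\Lambda_0+\delta$.
\end{lemma}

\begin{proof}
The bound with $\td\Q(\mathbf a)$ in place of $\delta$ is clear. Let $\epsilon_1,\dots,\epsilon_u$ be fundamental units, so that $u=\#\Sigma-r_2-1$. By \eqref{eq:rec}, $\mathbf a$ lies in the kernel of the matrix $(\log\tau(\epsilon_i))$. Fix a complex absolute value $|\cdot|_\infty$ on $\Qb$. A basis of $\Lambda_0$ is algebraically independent, so the linear map $\log\beta\mapsto\ln|\beta|_\infty$ extends to a ring homomorphism $\Q[\Lambda_0]\to\mathbb R$. It sends our matrix to a matrix of rank $u$, by Dirichlet's unit theorem. Hence $\mathbf a$ lies in a linear space of dimension $r_2+1$ defined over $\Q(\Lambda_0)$.
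\end{proof}

From now on, let $e$ be the rank of the matrix
\[
R=\bigl((M(\mathbf a)m_j)_v-v(\beta_j)\bigr)_{v\in\cV,\ 1\le j\le q}.
\]

\begin{lemma}\label{lem:lower}
We have $e\le\delta$ and $\td\Q(\mathbf U)\ge\#P-q+e-\delta$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\mathcal L$ be spanned by $\Lambda_0$, the $\lambda_{\fl,\tau}$ with $\fl\in P$, and the $\log\beta_j$. Multiplication gives a $k$-linear map
\[
k\otimes_\Q(\Lambda/\Lambda_0)\longrightarrow\Qb_p/k .
\]
By \eqref{eq:logU}, its kernel contains the tensors
\[
\xi_j=\sum_{\fl,\tau}m_{j,\fl}\,a_\tau\otimes\lambda_{\fl,\tau}-1\otimes\log\beta_j .
\]
Each $\tilde v$ vanishes on $\Lambda_0$, and $(1\otimes\tilde v)(\xi_j)=R_{v,j}$. So the kernel has dimension at least $e$. The field $k(\Lambda)$ is therefore generated over $k$ by at most $\dim(\Lambda/\Lambda_0)-e$ elements. Lemma \ref{lem:leopoldt} now gives
\begin{equation}\label{eq:kLambda}
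\td k(\Lambda)\le\dim\Lambda+\delta-e .
\end{equation}
A basis of $\Lambda$ is algebraically independent, so $e\le\delta$.

Next take algebraic elements of $\Zb_p^\times$ whose logarithms form a basis of $\Lambda$. Add $\#P-q$ of the $U_\fl$ that are multiplicatively independent modulo $\Qb^\times$. The resulting family is multiplicatively independent, and its logarithms lie in $k(\Lambda)$ by \eqref{eq:logU}. Thus \eqref{eq:S} gives
\[
\dim\Lambda+\#P-q\le\td k(\Lambda)+\td\Q(\mathbf U).
\]
Combine this with \eqref{eq:kLambda}.
\end{proof}

\begin{lemma}\label{lem:infinity}
There is $0\ne\mathbf w\in\Qb^\Sigma$ such that the vectors $M(\mathbf w)m_j$ have rank at most $e$.
\end{lemma}

\begin{proof}
In the projective space with coordinates $(w_0:\mathbf w)$, let $Y$ be the locus where the matrix
\[
\bigl((M(\mathbf w)m_j)_v-w_0\,v(\beta_j)\bigr)_{v,j}
\]
has rank at most $e$. The entries are linear forms with rational coefficients. Hence $Y$ is closed and defined over $\Q$. It contains $(1:\mathbf a)$.

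If some weight is transcendental, it follows that $\dim Y\ge1$. If all weights are algebraic, then $\delta=0$, and so $e=0$ by Lemma \ref{lem:lower}. In that case $Y$ is a linear subspace defined over $\Q$ containing a non-rational point, and again $\dim Y\ge1$. In both cases $Y$ meets the hyperplane $w_0=0$ in a $\Qb$-point.
\end{proof}

\begin{proposition}\label{prop:nonrat}
Theorem \ref{thm:general}(i) holds.
\end{proposition}

\begin{proof}
Lemma \ref{lem:infinity} allows us to apply Proposition \ref{prop:upper}. Comparing with Lemma \ref{lem:lower}, we find
\begin{equation}\label{eq:key}
\td\Q(t_\ell:\ell\in S)\ge\#S-\delta
\end{equation}
for every finite set $S$ of good primes with nonzero trace.

Choose a maximal set $B$ of good primes for which $(t_\ell)_{\ell\in B}$ is algebraically independent. Suppose that $\delta+1$ good primes outside $B$ have nonzero trace. Their traces are algebraic over the field generated by the traces at a finite set $B'\subset B$. Taking for $S$ these primes together with $B'$ contradicts \eqref{eq:key}. The remaining assertions hold because the members of an algebraically independent family are transcendental and distinct.
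\end{proof}

\section{Rational non-integral weights}\label{sec:rat}

Fix a prime $\ell$, and let $F\subset\Qb$ be the union of the number fields in which $\ell$ is unramified. It contains every root of unity of order prime to $\ell$. Call $x\in\Qb^\times$ a \emph{radical} if some positive power of $x$ lies in $F$. The following lemma is in the tradition of Mann \cite{Mann} and Kneser \cite{Kneser}.

\begin{lemma}\label{lem:radicals}
Let $x_1,\dots,x_m$ be radicals, no two proportional over $F$, which are linearly dependent over $F$. Then $m\geq3$ and $\ell\le(m-1)^2+1$. If $m=3$, then $\ell\le3$.
\end{lemma}

\begin{proof}
Clearly $m\ge3$, so we may assume $\ell\ge5$. Embed $\Qb$ in $\mathbb C$. Let $\av(z)$ be the mean of the conjugates of $z$ over $F$; this is an $F$-linear function of $z$. We claim that every radical $z\notin F$ satisfies
\begin{equation}\label{eq:av}
|\av(z)|_\infty\le\frac{\sqrt\ell}{\ell-1}\,|z|_\infty .
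\end{equation}
Put $F'=F(\mu_\ell)$. This field contains $\mu_4$, and $\mu_q$ for every prime $q$.

Suppose first that $z\notin F'$. Let $j\ge2$ be the least positive integer with $z^j\in F'$. If $z^j$ were a $q$-th power in $F'$ for a prime $q\mid j$, then $z^{j/q}$ would lie in $F'$, against the choice of $j$. Also $-4$ is a square in $F'$. By the irreducibility criterion for binomials \cite[Chapter VI, Theorem 9.1]{Lang}, $T^j-z^j$ is irreducible over $F'$. So $z$ has trace zero over $F'$, and $\av(z)=0$.

Suppose next that $z\in F'$. By ramification at $\ell$, we have $\operatorname{Gal}(F'/F)=\{g_u:u\in\mathbb F_\ell^\times\}$, where $g_u$ acts on $\mu_\ell$ by the $u$-th power, and the roots of unity in $F'$ form the group $\mu(F)\times\mu_\ell$. The cocycle $g_u(z)/z$ takes values in this group, and $H^1(\mathbb F_\ell^\times,\mu_\ell)=0$. Hence
\[
g_u(z)/z=\omega(u)\zeta^{u-1}
\]
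for a character $\omega$ of $\mathbb F_\ell^\times$ and some $\zeta\in\mu_\ell$. They are not both trivial, since $z\notin F$. The Gauss sum $\sum_u\omega(u)\zeta^u$ then has absolute value $0$, $1$ or $\sqrt\ell$. This proves \eqref{eq:av}.

Divide a nontrivial relation by a term of largest absolute value. It becomes $1=\sum z_i$, with at most $m-1$ radicals $z_i\notin F$ satisfying $|z_i|_\infty\le1$. Applying $\av$ gives $\ell-1\le(m-1)\sqrt\ell$. Thus $\ell-2<(m-1)^2$, as required.

If $m=3$, the relation is $1=x+y$ with radicals $x,y\notin F$. The conjugates of $x$ over $F$ lie on both circles $|w|_\infty=|x|_\infty$ and $|1-w|_\infty=|y|_\infty$. So $F(x)=F(y)$ is quadratic over $F$; let $g$ be its involution. As $\ell\ge5$, all roots of unity in $F(x)$ lie in $F$. Hence $g(x)/x\in F$, which forces $g(x)=-x$. Likewise $g(y)=-y$. This contradicts $x+y=1$.
\end{proof}

\begin{proposition}\label{prop:rat}
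Theorem \ref{thm:general}(ii) holds.
\end{proposition}

\begin{proof}
Let $N$ be a common denominator of the weights. By \eqref{eq:logU}, for every degree-one prime $\fl$ above a good prime,
\[
U_\fl^{hN}=\zeta\prod_\tau\tau(\alpha_\fl)^{Na_\tau}
\]
with $\zeta$ a root of unity. Since $\ell$ is unramified in $K$, all the fields $\tau(K)$ lie in $F$. So $U_\fl$ is a radical. For $v\in\cV_\ell$, Lemma \ref{lem:val} gives $v(U_\fl)=a_{\tau(v,\fl)}$ if $\fl\mid\ell$, and $v(U_\fl)=0$ otherwise.

Call a radical $x$ \emph{fractional} if $v(x)\notin\Z$ for some $v\in\cV_\ell$. This property depends only on the class of $x$ modulo $F^\times$. Each $U_\fl$ with $\fl\in P_\ell$ is fractional, because $\tau(v,\fl)$ runs through all of $\Sigma$. Expand each $s_\fl$ in \eqref{eq:trace} as a sum of $\dim\sigma$ roots of unity. This writes $t_\ell$ as a sum of at most $n$ fractional radicals. It also writes the trace at any other good prime as a sum of at most $n$ non-fractional radicals.

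Suppose that $t_\ell\ne0$ is also a sum of $j$ non-fractional radicals. Equate the two expressions and collect the terms in each class modulo $F^\times$. No class occurs on both sides, so the resulting relation is nontrivial. It has at most $n+j$ terms. By Lemma \ref{lem:radicals}, $\ell\le(n+j-1)^2+1$, and $\ell\le3$ if $n+j=3$. If $\ell$ is unramified in $\Q(t_\ell)$, then $t_\ell\in F$ and we may take $j=1$. If $t_\ell$ is the trace at another good prime, we may take $j\le n$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Both constructions first solve the trace equations at suitable elements of the Galois group. We then replace these by nearby Frobenius elements and correct the weights.

\begin{proposition}\label{prop:sharp2}
Theorem \ref{thm:main}(iii) holds.
\end{proposition}

\begin{proof}
Let $\mu:G_K\to\Z_p$ be the logarithm of the cyclotomic character, and let $\nu:G_K\to\Z_p$ cut out the anticyclotomic $\Z_p$-extension. Complex conjugation fixes $\mu$ and negates $\nu$. The image $\Gamma$ of $(\mu,\nu)$ is open in $\Z_p^2$.

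Put $z_0=\sqrt{r^2+4}$ and $E=\Q_p(z_0)$. For $z\in\Q_pz_0$ near $z_0$, the numbers $U=(r+z)/2$ and $V=(r-z)/2$ are units. They are conjugate if $E\ne\Q_p$. Hence
\[
f(z)=\tfrac12\log(UV)\in\Q_p,\qquad g(z)=\tfrac12\log(U/V)\in\Q_pz_0 .
\]
The functions $f$ and $zg$ are linearly independent, since
\[
f''=-\frac{r^2+z^2}{(r^2-z^2)^2},\qquad (zg)''=\frac{2r^3}{(r^2-z^2)^2}.
\]
Choose $z_1,z_2$ for which the two vectors $(f(z_i),z_ig(z_i))$ are independent, and let $U_i,V_i$ be the corresponding units. Put $s_0=p^{-j}$ and $d_0=p^{-j}z_0$. We take $j\geq2$ so large that the points $\gamma_i=(f(z_i)/s_0,\,g(z_i)/d_0)$ lie in $\Gamma$.

For $(s,d)\in E^2$ near $(s_0,d_0)$ and $(x,y)$ near $\gamma_i$, set
\[
\Phi_i(s,d;x,y)=U_i\exp(sx+dy-\log U_i)+V_i\exp(sx-dy-\log V_i).
\]
At the base point, $\Phi_i=r$ and its gradient in $(s,d)$ is $(rf(z_i)/s_0,\ z_ig(z_i)/d_0)$. The two gradients are independent.

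By Chebotarev's theorem there are primes $\fl_1,\fl_2$, above distinct split primes $\ell_i>\max\{p,3\}$, with $(x_i,y_i)=(\mu,\nu)(\Frob_{\fl_i})$ as close to $\gamma_i$ as we wish. The implicit function theorem then gives $(s,d)$ near $(s_0,d_0)$ with $\Phi_i(s,d;x_i,y_i)=r$ for $i=1,2$. Apply Lemma \ref{lem:realize} to $\varphi=s\mu+d\nu$, prescribing the two summands of $\Phi_i$ as the values at $\fl_i$ and $\bar\fl_i$. Then $t_{\ell_1}=t_{\ell_2}=r$.

Finally, $a+b=2s$ has $p$-adic absolute value greater than $1$, so $(a,b)\notin\Z^2$. Since $\ell_i>3$, Proposition \ref{prop:rat} shows that $(a,b)\notin\Q^2$.
\end{proof}

\begin{proposition}\label{prop:sharpK}
Theorem \ref{thm:general}(iii) holds.
\end{proposition}

\begin{proof}
By class field theory, the space $H$ of continuous homomorphisms $G_K\to\Q_p$ has finite dimension $m\ge r_2+1$. Let $L$ be the Galois closure of $K$, and let $g_1,\dots,g_n$ represent $G_\Q/G_K$. For $\varphi\in H$ and $x\in G_L$, put $\varphi^j(x)=\varphi(g_j^{-1}xg_j)$. All these maps are linear forms on a common quotient $\Gamma$ of $G_L$ that is free of finite rank over $\Z_p$.

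Choose $\varphi_0\ne0$ outside those subspaces $\{\varphi:\varphi^i=\varphi^j\}$ that are proper. Scale it so that one of its weights has absolute value greater than $1$. For $\varphi$ near $\varphi_0$ and $x\in\Gamma$ near $0$, put
\[
\Phi(\varphi,x)=\sum_j\exp\varphi^j(x)\in\Z_p .
\]
The differential of $\Phi(\cdot,x)$ at $\varphi_0$ is $\varphi\mapsto\sum_j\varphi^j(x)\exp\varphi_0^j(x)$.

Suppose that all these differentials kill $\varphi$. Exponentials of distinct linear forms are independent over the polynomials. So, for each $j$, the $\varphi^i$ with $\varphi_0^i=\varphi_0^j$ have sum zero. By the choice of $\varphi_0$ they all equal $\varphi^j$. Thus $\varphi$ vanishes on $G_L$, and $\varphi=0$.

We can therefore pick $x_1,\dots,x_m$ with independent differentials. This is an open condition. By Chebotarev's theorem we may take the $x_i$ to be Frobenius elements above distinct primes $\ell_i>\max\{p,n^2+1\}$ that split completely in $L$. The map $\varphi\mapsto(\Phi(\varphi,x_i))_i\in\Z_p^m$ is locally invertible at $\varphi_0$. So some $\varphi$ close to $\varphi_0$ is sent to a vector of nonzero integers. Apply Lemma \ref{lem:realize} with $U_\fl=\exp\varphi(\Frob_\fl)$ for all $\fl\mid\ell_1\cdots\ell_m$. Then $t_{\ell_i}=\Phi(\varphi,x_i)$. The weights are not all integers, so by Proposition \ref{prop:rat} they are not all rational.
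\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Theorem \ref{thm:general} consists of Propositions \ref{prop:nonrat}, \ref{prop:rat} and \ref{prop:sharpK}. For quadratic $K$ and trivial $\sigma$ we have $n=2$ and $\delta\le2$, with $\delta=0$ for algebraic weights. This gives Theorem \ref{thm:main}(i) and (ii). Part (iii) is Proposition \ref{prop:sharp2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
Restrict $\rho$ to an open normal subgroup with abelian image. By Clifford's theorem, $\rho$ is induced from the action of some $G_K$ on one isotypic component. This action has finite projective image. By Tate's theorem \cite[Section 6]{Serre77}, the projective representation has a lift $\sigma$ with finite image. Hence $\rho\cong\Ind_{G_K}^{G_\Q}(\chi\otimes\sigma)$ for a character $\chi$, whose weights are not all integers by \eqref{eq:geom}.

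In case (i) of Theorem \ref{thm:general} we get $\pi_{\rho,r}(X)\le\lfloor n/2\rfloor+2\le2n^2$. In case (ii), either at most one prime has trace $r$, or all such primes are at most $4n^2$. There are at most $2n^2$ primes in that range.
\end{proof}

\section{Counting without Schanuel's conjecture}\label{sec:count}

Let $K$ be imaginary quadratic and $\rho=\Ind_{G_K}^{G_\Q}\chi$, with $(a,b)\ne(0,0)$. Let $E/\Q_p$ be a finite extension containing $K$ and the values of $\chi$. Only split primes $\ell=\fl\bar\fl$ have nonzero trace. For a good split prime, write $U=U_\fl$, $V=U_{\bar\fl}$ and $\alpha=\alpha_\fl$. Then $t_\ell=U+V$ and
\begin{equation}\label{eq:quad}
h\log U=a\log\alpha+b\log\bar\alpha,\qquad h\log V=b\log\alpha+a\log\bar\alpha .
\end{equation}
Equivalently,
\begin{equation}\label{eq:quad2}
\log(UV)=(a+b)\log\ell,\qquad h\log(U/V)=(a-b)\log(\alpha/\bar\alpha).
\end{equation}

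We combine the determinant method of Bombieri and Pila \cite{BP} with a zero estimate. Wronskians are used for related real zero estimates in \cite{KPT,BKLNZ}. The factorization argument for \eqref{eq:DR} below is in the manner of Dwork and Robba \cite{DR}.

For $f=\sum c_iT^i$ in the Tate algebra $E\langle T\rangle$ and $0<R\le1$, put $|f|_R=\max|c_i|R^i$. This norm is multiplicative and satisfies $|f'|_R\le|f|_R/R$. For a unit $f$ it does not depend on $R$.

\begin{lemma}\label{lem:zeros}
Let $x,y\in E\langle T\rangle^\times$ be algebraically independent over $E$. Suppose that $Qx'/x$ and $Qy'/y$ are polynomials of degree at most $1$, where $Q$ is a quadratic polynomial that is a unit in $E\langle T\rangle$. Let $G\ne0$ be a polynomial over $E$ of degree less than $m$ in each of two variables. Then $G(x,y)$ has at most $32m^2$ zeros in $p^2\cO_E$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the span of the $x^iy^j$ with $0\le i,j<2m$. It has dimension $D=4m^2$. The functions $G(x,y)x^iy^j$ with $0\le i,j<m$ span a subspace $\mathcal H_0$ of dimension $m^2$. Choose an $\cO_E$-basis $f_1,\dots,f_D$ of $\{f\in\mathcal H:|f|_{1/p}\le1\}$ whose first $m^2$ members lie in $\mathcal H_0$. Let $W$ be its Wronskian. We claim that
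\begin{equation}\label{eq:DR}
\bigl|\det\bigl(f_j^{(n_i)}\bigr)\bigr|_1\le|W|_1\qquad\text{for all }n_1,\dots,n_D\ge0 .
\end{equation}
Let $\mathcal R$ be the valuation ring of $|\cdot|_1$ in the fraction field of $E\langle T\rangle$. It is stable under $\partial=\mathrm d/\mathrm dT$ and contains every logarithmic derivative. Put $L_0=1$ and $L_j=(\partial-g_j'/g_j)L_{j-1}$, where $g_j=L_{j-1}f_j$. Here $g_j\ne0$, because an operator of order $j-1$ cannot kill $j$ independent functions. The operator $L_D$ is monic of order $D$, has coefficients in $\mathcal R$, and kills every $f_j$. So each row $(f_j^{(i)})_j$ is an $\mathcal R$-linear combination of the rows with $i<D$. This proves \eqref{eq:DR}.

The reductions of the series $f_j(pT)$ are linearly independent over the residue field. Hence some determinant $\det\bigl(p^{n_i}f_j^{(n_i)}(0)/n_i!\bigr)$ is a unit. Since $|p^i/i!|\le1$, \eqref{eq:DR} gives $|W|_1\ge1$.

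By induction, the $i$-th derivative of a monomial $f$ in $x,y$ is $fQ^{-i}$ times a polynomial of degree at most $i$. So $W$ is a unit of $E\langle T\rangle$ times a polynomial of degree at most $D(D-1)/2$. It follows that
\[
|W|_{1/p^2}\ge p^{-D(D-1)}.
\]
Suppose that $G(x,y)$ has $Z$ distinct zeros in $p^2\cO_E$. Factoring them out gives $|f_j|_{1/p^2}\le p^{-Z}$ for $j\le m^2$. Expanding the Wronskian, we find
\[
|W|_{1/p^2}\le p^{D(D-1)-Zm^2}.
\]
Thus $Zm^2\le2D^2=32m^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}(i)]
Rational weights are covered by Theorem \ref{thm:general}(ii), so assume $(a,b)\notin\Q^2$. If $a=\pm b$, then \eqref{eq:quad2} shows that $U/V$ or $UV$ is a root of unity in $E$. Together with $U+V=r\neq0$, this leaves $O_E(1)$ pairs $(U,V)$. Each pair determines $\ell$ through the other identity in \eqref{eq:quad2}.

Now let $a\ne\pm b$, and define $(A,B)\in E^2\setminus\Q^2$ by
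\[
\begin{pmatrix}A&B\\B&A\end{pmatrix}=h\begin{pmatrix}a&b\\b&a\end{pmatrix}^{-1}.
\]
Fix $c\ge2$ with $p^{c-2}A,\,p^{c-2}B\in\cO_E$. Divide the good primes $\ell\le X$ of trace $r$ into $O_\rho(1)$ classes according to $U$ modulo $p^{c+2}$. Fix a nonempty class and one member, with data $U_0,V_0,\alpha_0$. Put $\eta=U_0/V_0$. This is a unit, and $\eta\ne-1$ because $r\neq0$. Every member of the class satisfies
\[
U=U_0(1+p^cT_\ell),\qquad V=V_0(1-p^c\eta T_\ell)
\]
for some $T_\ell\in p^2\cO_E$. Define elements of $1+p^2\cO_E\langle T\rangle$ by
\[
x=\alpha_0(1+p^cT)^A(1-p^c\eta T)^B,\qquad
y=\bar\alpha_0(1+p^cT)^B(1-p^c\eta T)^A .
\]
The logarithm is injective on $1+p^2\cO_E$, so \eqref{eq:quad} gives $x(T_\ell)=\alpha$ and $y(T_\ell)=\bar\alpha$. In particular the $T_\ell$ are distinct.

We check that $x$ and $y$ are algebraically independent. Put $Q=(1+p^cT)(1-p^c\eta T)$. The logarithmic derivative of $x^iy^j$ has residues $iA+jB$ and $iB+jA$ at the two distinct roots of $Q$. So $x^iy^j$ is nonconstant for $(i,j)\ne(0,0)$. If $x^iy^j\in E(T)$, both residues are integers. As $(A,B)\notin\Q^2$, the group $J$ of pairs with $x^iy^j\in E(T)$ has rank at most one. Monomials from distinct cosets of $J$ are linearly independent over $E(T)$: dividing a shortest relation by one of its terms and differentiating would give a shorter one. The monomials in one coset are a fixed function times distinct powers of a nonconstant function, so they are independent over $E$. This proves the independence, and Lemma \ref{lem:zeros} applies.

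Take $m^2$ primes in the class, and form the determinant $\Delta\in\cO_K$ of the values $\alpha^i\bar\alpha^j$ with $0\le i,j<m$. Expand its entries as power series in the $T_\ell$. Only terms with distinct exponents contribute, so $|\Delta|\le p^{-m^2(m^2-1)}$. Thus $p^{m^2(m^2-1)}$ divides the integer $N_{K/\Q}\Delta$. Since $|\alpha|_\infty\le X^{h/2}$, this integer is at most $(m^2X^{hm})^{2m^2}$. So $\Delta=0$ whenever
\[
p^{m^2-1}>m^4X^{2hm},
\]
which holds for some $m\ll_h\log X$. For this $m$, a nonzero polynomial of degree less than $m$ in each variable vanishes at all the points $(\alpha,\bar\alpha)$ of the class. By Lemma \ref{lem:zeros}, the class has at most $32m^2$ members. None of the constants depends on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}(ii)]
Characters with equal weights differ by a character of finite order, and there are countably many of those. So it is enough to fix $E$, two distinct split primes $\ell_1,\ell_2\ne p$ and values $c_1,c_2\in E\cap\Qb^\times$, and to show that the conditions $t_{\ell_i}=c_i$ allow only finitely many weights.

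Put $s=a+b$ and $d=a-b$. Let $\mu_i=\log\ell_i$ and $\nu_i=h^{-1}\log(\alpha_{\fl_i}/\bar\alpha_{\fl_i})$. These numbers are nonzero, and $\mu_1\ne\mu_2$. By \eqref{eq:quad2}, the point $(s,d)$ lies on both curves
\[
C_i=\bigl\{\bigl(\mu_i^{-1}\log(UV),\ \nu_i^{-1}\log(U/V)\bigr):\ U,V\in\cO_E^\times,\ U+V=c_i\bigr\}.
\]
On $C_i$, the derivative of $d$ with respect to $U$ is $c_i/(\nu_iUV)\ne0$. By compactness, $C_i$ is a finite union of graphs of convergent power series $s=s(d)$ on closed discs. Differentiating gives
\[
s'=\frac{\nu_i(V-U)}{\mu_ic_i},\qquad
2s''=-\frac{4\nu_i^2UV}{\mu_ic_i^2}=\mu_i(s')^2-\frac{\nu_i^2}{\mu_i}.
\]
In particular $s''$ never vanishes. If $C_1\cap C_2$ were infinite, a graph from $C_1$ and a graph from $C_2$ would coincide on a disc. There $(\mu_1-\mu_2)(s')^2$ would be constant, contradicting $s''\ne0$.
\end{proof}

\begin{remark}[The primes $2$ and $3$]
Both exceptions in Theorem \ref{thm:main}(ii) can occur at once. Take $K=\Q(\sqrt{-23})$, in which $2$ and $3$ split, and $p>3$. Apply Lemma \ref{lem:realize} to half the logarithm of the cyclotomic character, with values $1\pm\sqrt{-1}$ above $2$ and $(3\pm\sqrt{-3})/2$ above $3$. Then $a=b=1/2$, $t_2=2$ and $t_3=3$.
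\end{remark}

\begin{remark}[The role of transcendence]
Already for $K=\Q$, Theorem \ref{thm:general}(i) implies that $a\log\ell_1$ and $a\log\ell_2$ cannot both lie in $\mathcal L$ when $a\notin\Q$ and $\ell_1,\ell_2\neq p$ are distinct primes. This is an instance of the $p$-adic four exponentials problem.
\end{remark}

\begin{remark}[Irreducibility]
Theorems \ref{thm:main} and \ref{thm:general} allow $\rho$ to be reducible. Corollary \ref{cor:abelian} does not extend to arbitrary direct sums: adding the trivial character to a quadratic induction gives trace $1$ at every good inert prime.
\end{remark}

\end{document}
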